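# Local Moment Tests are Minimax Optimal Two-Sample Tests on Unknown Submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax separation rate for testing the equality of two probability measures, each with an $\alpha$-Hölder density on its own unknown $d$-dimensional submanifold of smoothness $\beta\ge\alpha+1$. Given $n$ observations from each measure, and with separation measured in the $\gamma$-Hölder Integral Probability Metric (IPM), the rate is, up to logarithmic factors,
$$n^{-\frac12}\vee n^{-\frac{2(\alpha+\gamma)}{4\alpha+d}}\vee n^{-\gamma\left(\frac\beta d+\frac1\kappa\right)},\qquad \kappa=d\wedge\Big(4+\frac{d-4}{\beta}\Big).$$
A single test attains it for all $\gamma>0$. In the Wasserstein case $\gamma=1$, not knowing the supports costs nothing, even when they cannot be estimated to the accuracy of the test. For small $\gamma$ the third term takes over, and two-sample testing becomes polynomially harder than goodness-of-fit testing. The upper bounds rest on a local, quadratic form of the interpolation inequality of Stéphanovitch, Aamari and Levrard for measures carried by different manifolds.

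## 1. Introduction

Suppose that we observe two independent i.i.d. samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$ in $\mathbb R^p$, and must decide whether $\mu=\nu$. A typical instance is the validation of a generative model, where the $X_i$ are data and the $Y_i$ are synthetic. Under the manifold hypothesis both measures have low-dimensional supports. These supports are unknown, and under the alternative they have no reason to coincide.

Distances between densities say little about such measures, which are usually mutually singular. It is standard to use instead the Hölder IPM
$$d_\gamma(\mu,\nu)=\sup_{\|D\|_{\mathcal H^\gamma}\le1}\int D\,d(\mu-\nu),\qquad\gamma>0 .$$
On bounded sets $d_1$ is equivalent to the Wasserstein distance $W_1$. Smaller values of $\gamma$ give more weight to a misalignment of the supports.

Fix an error level $\eta\in(0,1/2)$ and a model $\mathcal P$. The *two-sample separation rate* $\varepsilon^{\rm TS}_n(\gamma)$ is the infimum of the $\varepsilon>0$ for which some test, possibly randomized, satisfies
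$$\sup_{\mu=\nu\in\mathcal P}\mathbb P(\text{reject})\le\eta\qquad\text{and}\qquad\sup_{\mu,\nu\in\mathcal P,\ d_\gamma(\mu,\nu)\ge\varepsilon}\mathbb P(\text{accept})\le\eta .$$
The *goodness-of-fit rate* $\varepsilon_n^{\rm GoF}(\gamma)$ is the same quantity for a known $\nu$, in the worst case over $\nu\in\mathcal P$.

For smooth densities on unknown submanifolds, estimation is well understood [7, 17, 18]. The minimax theory of testing for smooth densities, on the other hand, concerns two densities with respect to a common measure [2, 6, 12, 19]. To our knowledge, the separation rate for two unknown supports was open, even for $W_1$. The problem cannot be reduced to the known one by estimating the supports first, because the error of that step can exceed the separation to be detected.

### Main contributions

We determine $\varepsilon_n^{\rm TS}(\gamma)$, up to logarithmic factors, for every $\gamma>0$.

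- (Theorem 4.1, Proposition 4.3) For $\gamma\ge1$, a test that compares local moments attains the rate of the problem with known supports. There is no logarithmic loss unless $\gamma=d/4$.
- (Propositions 5.2 and 5.4) For $d\ge2$, the smallest detectable mean distance between the two supports is $n^{-\beta/d-1/\kappa}$, up to logarithms. This is polynomially smaller than the rate $n^{-\beta/d}$ of manifold estimation, and the exponent changes form at $d=4$.
- (Theorems 2.1 and 2.2) These results combine into the rate for all $\gamma$. The support term is absent from the goodness-of-fit rate.

The starting point is an idea that Stéphanovitch, Aamari and Levrard [17] used to prove the optimality of Wasserstein GANs. They showed that if two regular measures on different manifolds agree against very smooth discriminators, then they also agree against rough ones. Their proof splits the discrepancy into a support part and a density part. It detects the support part with a discriminator $x\mapsto\langle L(x),x-T(x)\rangle$, where $T$ projects onto one manifold and $L$ is a regularized direction of displacement. We use this splitting and this discriminator inside single cells, with polynomials in place of $L$ and $T$. The local inequality obtained in this way is applied twice: in the ambient space, and in data-driven charts that magnify the normal directions.

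### Organization of the paper

Section 2 states the results and relates them to earlier work. Section 3 collects the statistical and geometric tools. Section 4 proves the interpolation inequality and settles the upper bound for $\gamma\ge1$. Section 5 treats the supports and the lower bounds. The remaining proofs are in the appendices.

## 2. Overview of the results and comparison with earlier work

### 2.1. Notation

Fix integers $1\le d<p$ and reals $\beta>1$, $\alpha\in[0,\beta-1]$, $K>1$. For $s>0$, the norm of $\mathcal H^s$ is the largest of the sup norms of the differentials of order at most $\lceil s\rceil-1$ and of the $(s-\lceil s\rceil+1)$-Hölder seminorm of the last one. The space $\mathcal H^0$ consists of the bounded measurable functions, and $\mathcal H^s_K$ is the ball of radius $K$. The *Taylor polynomial* of a function in $\mathcal H^s$ has degree at most $\lceil s\rceil-1$, and is zero if $s=0$. Its error at distance $r$ is $O(r^s)$.

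We write $M_\mu$ for the support of $\mu$, and $\Pi_T$ for the orthogonal projection onto a linear subspace $T$. Given $o\in\mathbb R^p$, a $d$-dimensional $T$, and maps $w:T\to T^\perp$ and $f:T\to\mathbb R_+$, the *graph measure* $G(w,f)$ over $o+T$ is the image of $f(u)\,du$ under $u\mapsto o+u+w(u)$. The maps may be defined only on a ball of $T$.

A dyadic number is a power of $1/2$. Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $p,d,\alpha,\beta,\gamma,K,\eta$ and the degree $N$ fixed in Section 3.2. Statistical statements hold for $n$ larger than such a constant.

### 2.2. Overview of the main results

**Model.** The class $\mathcal P$ consists of the probability measures $\mu$ supported in $B(0,K)$ with the following property. For each $x\in M_\mu$, the measure $\mu$ coincides on $B(x,1/K)$ with a graph measure $G(w_x,f_x)$ over a plane $x+T_x$, where
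$$w_x\in\mathcal H^\beta_K,\quad w_x(0)=0,\quad\nabla w_x(0)=0,\qquad f_x\in\mathcal H^\alpha_K,\quad f_x\ge1/K .$$

For $\beta\ge2$ this is, up to the value of $K$, the usual class of $\alpha$-Hölder densities bounded below on closed $\beta$-smooth submanifolds with reach bounded below. The definition gives directly
$$\mu(B(z,r))\lesssim r^d\quad(z\in\mathbb R^p,\ r>0),\qquad\mu(B(x,r))\gtrsim r^d\quad(x\in M_\mu,\ r\le1).\tag{2.1}$$

Set
$$\kappa=d\wedge\Big(4+\frac{d-4}\beta\Big),\qquad\delta_n=n^{-\frac\beta d-\frac1\kappa},\qquad\bar\varepsilon_n(\gamma)=n^{-\frac12}\vee n^{-\frac{2(\alpha+\gamma)}{4\alpha+d}} .$$
In all lower bounds, $K$ is assumed larger than a constant depending on $p,d,\alpha,\beta$.

**Theorem 2.1.** *For every $\gamma>0$,*
$$(\log n)^{-C}\big(\bar\varepsilon_n(\gamma)\vee\delta_n^\gamma\big)\ \le\ \varepsilon_n^{\rm TS}(\gamma)\ \le\ (\log n)^{C}\big(\bar\varepsilon_n(\gamma)\vee\delta_n^\gamma\big).$$
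*If $\gamma\neq d/4$ and $\delta_n^\gamma=o(\bar\varepsilon_n(\gamma))$, then $\varepsilon_n^{\rm TS}(\gamma)\asymp\bar\varepsilon_n(\gamma)$. The second condition holds for all $\gamma\ge1$. The upper bounds are attained by one test, which does not depend on $\gamma$.*

**Theorem 2.2.** *For every $\gamma\ne d/4$ we have $\varepsilon_n^{\rm GoF}(\gamma)\asymp\bar\varepsilon_n(\gamma)$. For $\gamma=d/4$ this holds up to a factor $(\log n)^{3/2}$.*

Take for instance $\alpha=1$, $\beta=2$ and $d=8$. The measures can be estimated in $W_1$ at rate $n^{-1/5}$, and their supports at rate $n^{-1/4}$. A Wasserstein distance of order $n^{-1/3}$ is nevertheless detectable. The support term equals $n^{-5\gamma/12}$, and it dominates exactly when $\gamma<2/3$. In general it dominates for small $\gamma$ as soon as $\alpha>0$.

### 2.3. Comparison with earlier work

**Tests with a common dominating measure.**

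- The exponent $2\alpha/(4\alpha+d)$ for testing smooth densities originates with Ingster [12]. Arias-Castro, Pelletier and Saligrama [2] treat two samples in any dimension under $L^2$ separation, and discuss intrinsic dimension.
- Tang and Yang [19] obtain the exponents of $\bar\varepsilon_n(\gamma)$ for two Lebesgue densities, that is, for $d=p$. Theirs is the closest testing result. Recent work such as [9] also assumes Lebesgue densities.
- Cheng and Xie [6] analyze kernel tests for two densities on the same manifold, under $L^2$ separation. Wang et al. [20] study IPM tests on a common manifold.

**Wasserstein tests without smoothness.** Multiscale tests on grids appear in [8]. Minimax radii on a given metric space, under privacy constraints, are studied in [13].

**Estimation on unknown submanifolds.** Tang and Yang [18] show that the estimation rate in $d_\gamma$ is $n^{-1/2}\vee n^{-(\alpha+\gamma)/(2\alpha+d)}\vee n^{-\gamma\beta/d}$, up to logarithms. See also [7, 17], and [16] for interpolation inequalities on general submanifolds. Comparing two estimators gives a test with that separation, which is the best earlier guarantee we know of in our setting. Theorem 2.1 improves both of its nonparametric terms by a power of $n$.

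| Reference | Supports | Separation | Density exponent | Support exponent |
|---|---|---|---|---|
| [2, 6] | common | $L^2$ | $\frac{2\alpha}{4\alpha+d}$ | none |
| [19] | full-dimensional | $d_\gamma$ | $\frac{2(\alpha+\gamma)}{4\alpha+d}$ | none |
| [18], by plug-in | distinct, unknown | $d_\gamma$ | $\frac{\alpha+\gamma}{2\alpha+d}$ | $\frac{\gamma\beta}d$ |
| Theorem 2.1 | distinct, unknown | $d_\gamma$ | $\frac{2(\alpha+\gamma)}{4\alpha+d}$ | $\frac{\gamma\beta}d+\frac\gamma\kappa$ |

A gap between two-sample and goodness-of-fit testing is known for discrete distributions [3, 5], where it comes from very unequal masses. Here the densities are bounded above and below, and the gap comes from the geometry.

## 3. Preliminary tools

### 3.1. Quadratic tests

We use the U-statistic of kernel two-sample testing [11], calibrated by symmetrization as in [10]. A *feature map* is a countable family $\Xi=(\Xi_i)_i$ of measurable vector-valued functions on $\mathbb R^p$, called blocks. We require that $|\Xi_i|\lesssim1$ and that only $O(1)$ blocks are nonzero at any point. Put
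$$Z_j=\Xi(X_j)-\Xi(Y_j),\qquad U=\sum_{j<k}\langle Z_j,Z_k\rangle,\qquad V=\sum_{j<k}\langle Z_j,Z_k\rangle^2 .$$
The *quadratic test with threshold* $\omega\ge1$ rejects when $U>\omega\sqrt V$. Its *signal* is $S=\sum_i|\int\Xi_i\,d(\mu-\nu)|^2$.

**Lemma 3.1.**

1. *If $\mu=\nu$ is any probability measure, the test rejects with probability at most $\omega^{-2}$.*
2. *Suppose that $(\mu+\nu)(\Xi_i\ne0)\lesssim\theta$ for all $i$, where $0<\theta\le1$. If $S\ge C\omega\sqrt\theta/n$, the test rejects with probability at least $1-\eta/2$.*

The proof is in Appendix A.1.

### 3.2. Local moments of graph measures

To compare two measures, we write both as graphs over the same plane.

**Lemma 3.2.** *There is a constant $r_0>0$ such that the following holds. Let $\mu\in\mathcal P$, $x\in M_\mu$ and $|o-x|\le r_0$. Let $T$ be a $d$-plane with $|\Pi_Te|\ge|e|/2$ for all $e\in T_x$. Then $\mu$ coincides on $B(o,r_0)$ with a graph measure $G(w,f)$ over $o+T$. The maps are defined on the ball of radius $r_0$, and $w\in\mathcal H_C^\beta$, $f\in\mathcal H^\alpha_C$, $f\ge c$.*

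Let $R=\sqrt p$ and fix an integer $N\ge2\lceil\beta\rceil\vee p$. Define two windows and a vector of windowed monomials:
$$\Lambda(z)=\prod_{i=1}^p(1-|z_i|)_+,\qquad\chi(z)=1\wedge(R+2-|z|)_+,\qquad\Psi(z)=\big(\Lambda(z)z^m,\ \chi(z)z^m\big)_{|m|\le N}.$$
The next lemma is the local counterpart of the argument of [17]. It says that finitely many moments control both the gap between two graphs and the difference of their densities.

**Lemma 3.3.** *Let $G=G(w,f)$ and $G'=G(w',f')$ be graph measures over $T$, defined on $\Omega=T\cap B(0,R+2)$. Suppose that $w,w'\in\mathcal H^\beta_A$, that $A^{-1}\le f,f'\le A$, and that one of the two graphs meets $\overline B(0,R)$. Let $\tau_1$ bound the uniform distance on $\Omega$ from $w$ and $w'$ to their Taylor polynomials at $0$. Let $\tau_0$ bound the uniform distance from $f-f'$ to some polynomial of degree at most $N$. Then, with $\Delta=|\int\Psi\,d(G-G')|$,*
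$$\sup_\Omega|w-w'|\le C_A(\Delta+\tau_1),\qquad\sup_\Omega|f-f'|\le C_A(\Delta+\tau_1+\tau_0).$$

Lemmas 3.2 and 3.3 are proved in Appendices A.2 and A.3.

## 4. Testing in the ambient space

### 4.1. A local interpolation inequality

For dyadic $r$ and $a\in r\mathbb Z^p$, let
$$\Delta_{a,r}=\Big|\int\Psi\Big(\frac{z-a}r\Big)\,d(\mu-\nu)(z)\Big|,\qquad S_r=\sum_{a\in r\mathbb Z^p}\Delta_{a,r}^2 .$$
For $\gamma\le1$ we measure the misalignment of the supports by
$$I_\gamma(\mu,\nu)=\int{\rm dist}(x,M_\nu)^\gamma\,d\mu(x).$$
The discriminator $({\rm dist}(\cdot,M_\nu)\wedge2K)^\gamma$ shows that $I_\gamma\lesssim d_\gamma$.

**Theorem 4.1.** *For all $\mu,\nu\in\mathcal P$, $\gamma\in(0,N]$ and dyadic $h\le c$,*
$$d_\gamma(\mu,\nu)\lesssim\sum_{\substack{r\text{ dyadic}\\ h\le r\le1}}r^{\gamma-d/2}\sqrt{S_r}\;+\;h^{\alpha+\gamma}\;+\;\mathbf 1_{\{\gamma<1\}}\,I_\gamma(\mu,\nu).$$

All scales below $h$ are handled by the following consequence of Lemma 3.3, proved in Appendix B.

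**Lemma 4.2.** *Let $h\le c$ be dyadic and $a\in h\mathbb Z^p$. Let $\varphi$ be supported in $\overline B(a,Rh)$, with $|\varphi|\le h^\gamma$ and $|\varphi(x)-\varphi(y)|\le h^\gamma(|x-y|/h)^{\gamma\wedge1}$. Then*
$$\Big|\int\varphi\,d(\mu-\nu)\Big|\lesssim h^\gamma\big(\Delta_{a,h}+h^{d+\alpha}\big)+\mathbf 1_{\{\gamma<1\}}\int_{B(a,Ch)}{\rm dist}(x,M_\nu)^\gamma\,d\mu(x).$$

*Proof of Theorem 4.1.* By (2.1), only $O(r^{-d})$ of the balls $\overline B(a,(R+2)r)$, $a\in r\mathbb Z^p$, meet $M_\mu\cup M_\nu$. The Cauchy–Schwarz inequality gives
$$\sum_a\Delta_{a,r}\lesssim r^{-d/2}\sqrt{S_r}.\tag{4.1}$$

Let $\|D\|_{\mathcal H^\gamma}\le1$, and let $P_a$ be the Taylor polynomial of $D$ at $a$. The functions $\Lambda_{a,r}=\Lambda((\cdot-a)/r)$, $a\in r\mathbb Z^p$, form a partition of unity. Set $D_r=\sum_a\Lambda_{a,r}P_a$.

Each $\Lambda_{b,2r}$ is continuous and affine in each coordinate on the cells of $r\mathbb Z^p$. Hence $\Lambda_{b,2r}=\sum_a\Lambda_{b,2r}(a)\Lambda_{a,r}$, and
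$$D_r-D_{2r}=\sum_{a\in r\mathbb Z^p}\Lambda_{a,r}\sum_{b\in2r\mathbb Z^p}\Lambda_{b,2r}(a)\,(P_a-P_b).$$
The inner sum is a polynomial of degree at most $N$ that is $O(r^\gamma)$ on $B(a,r)$. Its coefficients in the variable $(z-a)/r$ are therefore $O(r^\gamma)$. By (4.1),
$$\Big|\int(D_r-D_{2r})\,d(\mu-\nu)\Big|\lesssim r^{\gamma-d/2}\sqrt{S_r}.$$
In the same way, $|\int D_1\,d(\mu-\nu)|\lesssim\sqrt{S_1}$.

The remainder is $D-D_h=\sum_a\Lambda_{a,h}(D-P_a)$. By Taylor's formula, each summand satisfies the assumptions of Lemma 4.2 up to a constant factor. Only $O(h^{-d})$ summands contribute, and the balls $B(a,Ch)$ have bounded overlap. Summing over $a$ and using (4.1) completes the proof. ∎

### 4.2. The moment test

Let $h=2^{-J}$ be the largest dyadic number not exceeding $n^{-2/(4\alpha+d)}$. For $j=0,\dots,J$ and $r=2^{-j}$, run the quadratic test with blocks $\Psi((\cdot-a)/r)$, $a\in r\mathbb Z^p$, and threshold
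$$\omega_j=\sqrt{8/\eta}\,\big(1+\min(j,J-j)\big).$$
The *moment test* rejects if one of these tests does. Let $L_\gamma=(\log n)^{3/2}$ if $\gamma=d/4$, and $L_\gamma=1$ otherwise.

**Proposition 4.3.** *The moment test has level $\eta/2$ under every null hypothesis $\mu=\nu$, inside or outside $\mathcal P$. For $\mu,\nu\in\mathcal P$ and any $\gamma>0$, it rejects with probability at least $1-\eta$ whenever*
$$d_\gamma(\mu,\nu)\ge C\big(L_\gamma\,\bar\varepsilon_n(\gamma)+\mathbf 1_{\{\gamma<1\}}I_\gamma(\mu,\nu)\big).$$

*Proof.* By Lemma 3.1, the level is at most $\sum_j\omega_j^{-2}\le\eta/2$.

For the power we may assume $\gamma\le N$. Indeed, for $\gamma>N$ we have $d_\gamma\lesssim d_N$ and $\bar\varepsilon_n(\gamma)=\bar\varepsilon_n(N)=n^{-1/2}$. By (2.1), Lemma 3.1 applies at scale $r=2^{-j}$ with $\theta=r^d$. The test thus has the required power unless $S_r\lesssim\omega_jr^{d/2}/n$ for every $j$. In that case the sum in Theorem 4.1 is at most a constant times
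$$n^{-1/2}\sum_{j=0}^J2^{-j(\gamma-d/4)}\sqrt{\omega_j}\ \lesssim\ L_\gamma\,n^{-1/2}\big(1+h^{\gamma-d/4}\big).$$
Here we used that, for $\gamma\ne d/4$, the terms decay geometrically away from one end of the range, where $\omega_j$ is bounded. Since $n^{-1/2}h^{\gamma-d/4}\asymp h^{\alpha+\gamma}\lesssim\bar\varepsilon_n(\gamma)$, Theorem 4.1 contradicts the assumed separation when $C$ is large. ∎

One can also take $\omega_j=\sqrt{8/\eta}\,(1+j)$ for $0\le j\le\lceil2\log_2n\rceil$. The same proof then loses at most a factor $\sqrt{\log n}$. This version uses none of $d,\alpha,K$, and needs only an upper bound on $\beta$.

## 5. Comparing the supports

### 5.1. A test in magnified charts

The exponent $\kappa$ has a simple heuristic explanation. A polynomial fit on a cell of size $\ell\approx n^{-1/d}$ locates the manifold within $\ell^\beta$, and its slope within $\ell^{\beta-1}$. A point $X_i$ and a point $Y_j$ at distance $r\ell$ therefore measure the gap between the supports with an error $r\ell^\beta$. There are about $nr^d$ such pairs. A gap of size $t\ell^\beta$ and unknown sign yields information $(t/r)^4$ per pair, as long as $t\le r\le t^{1/\beta}$. The maximum of $nr^d(t/r)^4$ over this range is $nt^\kappa$.

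We now define the *support test*. Its first step is a local polynomial fit in the spirit of [1]. Put $\ell=((\log n)^2/n)^{1/d}$, and call the first $\lfloor n/2\rfloor$ points of each sample *pilot points*.

**Step 1.** Let $\mathcal O$ be a maximal $\ell$-separated subset of the pilot $X$'s. A *fit* at $o\in\mathcal O$ consists of a $d$-plane $T$ and a polynomial $P:T\to T^\perp$ of degree less than $\beta$, with $P(0)=0$, $\nabla P(0)=0$ and $\sup_{|u|\le1}|P(u)|\le K_1$. We require that
$$F(z)=\Pi_{T^\perp}(z-o)-P(\Pi_T(z-o))$$
satisfies $|F|\le K_1\ell^\beta$ at all pilot points of both samples in $B(o,10\ell)$. The constant $K_1$ is taken large enough that, when $\mu=\nu\in\mathcal P$, the plane $T_o$ and the Taylor polynomial of $w_o$ form a fit.

Reject if, for some $o\in\mathcal O$, there is no fit or no pilot $Y$ lies in $B(o,\ell)$. Otherwise choose a fit at each $o$. The constraints are semialgebraic, so the choice can be made measurably. Define the magnified chart
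$$\Phi_o(z)=\ell^{-1}\Pi_T(z-o)+\ell^{-\beta}F(z).$$

**Step 2.** For each dyadic $r$ with $1/n\le r<1/(R+2)$, apply to the remaining observations the quadratic test with threshold $\log n$ and blocks
$$z\mapsto\mathbf 1_{B(o,10\ell)}(z)\,\Psi\Big(\frac{\Phi_o(z)-b}r\Big),\qquad o\in\mathcal O,\quad b\in r\mathbb Z^p,\quad|\Pi_Tb|\le3.\tag{5.1}$$
Reject if one of these tests does.

Let $\mathcal E$ be the event that each pilot sample is $c_1\ell$-dense in the support of its law, for a constant $c_1\le1/2$ fixed in Appendix C.1. By (2.1) and a covering argument, $\mathbb P(\mathcal E^c)\lesssim\ell^{-d}e^{-cn\ell^d}\to0$. Step 1 ensures that both measures remain regular after magnification.

**Lemma 5.1.** *Suppose that $\mathcal E$ holds and that Step 1 does not reject. Let $o\in\mathcal O$ and $\lambda\in\{\mu,\nu\}$. On the cylinder $\{|\Pi_Tz|<4\}$, the image of $\ell^{-d}\lambda|_{B(o,10\ell)}$ under $\Phi_o$ is a graph measure $G(W,f)$ over $T$, with $W\in\mathcal H^\beta_C$ and $c\le f\le C$.*

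Lemma 3.3 can then be applied in each chart, which gives the following result.

**Proposition 5.2.** *Uniformly over $\mu=\nu\in\mathcal P$, the support test rejects with probability $o(1)$. For $\mu,\nu\in\mathcal P$ and $\gamma\in(0,1]$, it rejects with probability at least $1-\eta$ whenever*
$$I_\gamma(\mu,\nu)\ge(\log n)^C\,n^{-\beta\gamma/d}\big(n^{-\gamma/\kappa}+n^{-1/2}\big).\tag{5.2}$$

Both statements are proved in Appendix C. For $\gamma=1$ and $d\ge2$ we have $\kappa\ge2$, so the right side of (5.2) is $\delta_n$ up to logarithms.

### 5.2. Lower bounds

The first bound is Ingster's argument [12], carried out on a flat piece of a fixed manifold.

**Proposition 5.3.** *For all $\gamma>0$, $\ \varepsilon_n^{\rm TS}(\gamma)\ge\varepsilon_n^{\rm GoF}(\gamma)\gtrsim\bar\varepsilon_n(\gamma)$.*

The second bound needs a manifold that is random under the null hypothesis as well. Its roughness at all scales ensures that larger clusters of observations are no more informative than pairs, up to logarithms. Close pairs play a similar role in variance estimation with random design [15].

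**Proposition 5.4.** *Let $\gamma\in(0,1]$. No test of level $\eta$ over $\mu=\nu\in\mathcal P$ has power $1-\eta$ against all $\mu,\nu\in\mathcal P$ with $I_\gamma(\mu,\nu)\ge(\log n)^{-C}\delta_n^\gamma$.*

The proofs are in Appendix D.

### 5.3. Putting the bounds together

*Proof of Theorem 2.1.* We first check that $\delta_n^\gamma=o(\bar\varepsilon_n(\gamma))$ for $\gamma\ge1$. If $d\le4$, the exponent of $\delta_n^\gamma$ is $\gamma(\beta+1)/d>1/2$. If $d>4$, the map $x\mapsto(x+1)/(4x+d)$ is increasing and $\beta-1\ge\alpha$, so
$$\gamma\Big(\frac\beta d+\frac\beta{4\beta+d-4}\Big)>\frac{2\gamma\beta}{4(\beta-1)+d}\ge\frac{2\gamma(\alpha+1)}{4\alpha+d}\ge\frac{2(\alpha+\gamma)}{4\alpha+d}.$$
The lower bounds now follow from Propositions 5.3 and 5.4, together with $I_\gamma\lesssim d_\gamma$.

For the upper bounds, reject when the moment test or the support test rejects. The level is $\eta/2+o(1)$. For $\gamma\ge1$, Proposition 4.3 gives the power. For $\gamma<1$, either (5.2) holds and the support test has power $1-\eta$, or $I_\gamma\le(\log n)^C\delta_n^\gamma+n^{-1/2}$. In the second case Proposition 4.3 applies as soon as
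$$d_\gamma(\mu,\nu)\ge C\big(L_\gamma\bar\varepsilon_n(\gamma)+(\log n)^C\delta_n^\gamma\big).$$
Both rates are powers of $n$. If $\delta_n^\gamma=o(\bar\varepsilon_n(\gamma))$, the second term is therefore negligible. ∎

*Proof of Theorem 2.2.* The lower bound is Proposition 5.3. For the upper bound, simulate the $Y_i$ from the known $\nu$ and run the moment test. Reject also if some $X_i$ lies outside $M_\nu$. This last rule has level zero, and has power $1-\eta$ if $\mu(M_\nu^c)\ge\log(1/\eta)/n$. Otherwise $I_\gamma\lesssim1/n$ for $\gamma<1$, and Proposition 4.3 concludes. ∎

## Discussion

Two samples on unknown submanifolds can be compared more finely than either submanifold can be recovered. For the Wasserstein distance and all weaker Hölder IPMs, no geometric preprocessing is needed. In that range the result also covers unequal sample sizes, with $n$ the smaller one, because the lower bound holds for known $\nu$.

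We have not identified the exact logarithmic factors at $\gamma=d/4$ or in the support term. The support test uses $d$, $\beta$ and $K$, and we have not determined the support term for unequal sample sizes. Noisy observations, and push-forward measures whose image is not a manifold, are not covered.

## Appendix A. Proofs of the tools of Section 3

### A.1. Proof of Lemma 3.1

If $\mu=\nu$, the $Z_j$ are independent and symmetric. Multiplying them by independent random signs $s_j$ preserves their joint law and leaves $V$ unchanged. Given the $Z_j$, the sum $\sum_{j<k}s_js_k\langle Z_j,Z_k\rangle$ is centered with variance $V$. Chebyshev's inequality gives the first claim.

For the second, let $\Gamma=\mathbb E[Z_1\otimes Z_1]$, so that ${\rm tr}\,\Gamma\lesssim1$. For any square-summable $t=(t_i)$, bounded overlap gives
$$\langle t,\Xi(z)\rangle^2\lesssim\sum_i|t_i|^2\,\mathbf 1_{\{\Xi_i(z)\ne0\}} .$$
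Hence $\|\Gamma\|_{\rm op}\lesssim\theta$. It follows that $\mathbb E\langle Z_1,Z_2\rangle^2={\rm tr}\,\Gamma^2\lesssim\theta$ and $\mathbb E\langle Z_1,\mathbb EZ_2\rangle^2\lesssim\theta S$. The variance formula for U-statistics yields
$$\mathbb EU=\tbinom n2S,\qquad{\rm Var}\,U\lesssim n^3\theta S+n^2\theta,\qquad\mathbb EV\lesssim n^2\theta .$$
If the test accepts, then $U\le\mathbb EU/2$ or $\omega\sqrt V\ge\mathbb EU/2$. By the inequalities of Chebyshev and Markov, this has probability at most a constant times
$$\frac\theta{nS}+\frac{\omega^2\theta}{(nS)^2},$$
which is below $\eta/2$ when $nS\ge C\omega\sqrt\theta$ with $C$ large. ∎

### A.2. Proof of Lemma 3.2

Since $\beta>1$ and $\nabla w_x(0)=0$, there is $c<1/K$ such that $\|\nabla w_x\|\le1/4$ on the ball of radius $c$. On this ball,
$$\Theta(u)=\Pi_T\big(x-o+u+w_x(u)\big)$$
is a $\frac14$-Lipschitz perturbation of an affine map with singular values in $[1/2,1]$. So $\Theta$ is injective, its inverse is $4$-Lipschitz, and its image contains the ball of radius $c/4$ around $\Theta(0)$. With $r_0=c/8$, the image contains the ball of radius $r_0$ around $0$.

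By the inverse function theorem, $\Theta^{-1}$ is bounded in $\mathcal H^\beta$ on that ball. Take
$$w=\Pi_{T^\perp}\big(x-o+\Theta^{-1}+w_x\circ\Theta^{-1}\big),\qquad f=(f_x\circ\Theta^{-1})\,|\det\nabla\Theta^{-1}| .$$
The bound on $f$ in $\mathcal H^\alpha$ uses $\alpha\le\beta-1$. Finally $B(o,r_0)\subset B(x,c)$, so the new graph describes all of $\mu$ in $B(o,r_0)$. ∎

### A.3. Proof of Lemma 3.3

Constants may depend on $A$. Write points as $(u,y)\in T\times T^\perp$, and put $\|Q\|=\sup_\Omega|Q|$. By symmetry we may assume that the graph of $w$ meets $\overline B(0,R)$. As $w$ is Lipschitz, $\chi(u,w(u))=1$ on a ball of radius $c$ contained in $\Omega$. By equivalence of norms on polynomials of degree at most $N$,
$$\int_\Omega\chi(u,w(u))\,|Q(u)|^2f(u)\,du\gtrsim\|Q\|^2,\tag{A.1}$$
and the same holds without the factor $f$.

*The supports.* Let $P,P'$ be the Taylor polynomials of $w,w'$, and let $Q=P-P'$. Consider the discriminator
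$$D(u,y)=\langle Q(u),\,y-P'(u)\rangle .$$
It is a polynomial on $\mathbb R^p$ of degree at most $N$, with coefficients $O(\|Q\|)$. Hence $|\int\chi D\,d(G-G')|\lesssim\|Q\|\Delta$.

On the graph of $w'$ we have $|D|\le\tau_1\|Q\|$. On the graph of $w$ we have $D\ge|Q|^2-\tau_1\|Q\|$. By (A.1),
$$\|Q\|^2\lesssim\|Q\|(\Delta+\tau_1).$$
The first claim follows, since $\|w-w'\|\le\|Q\|+2\tau_1$.

*The densities.* Let $q$ be a polynomial of degree at most $N$ with $\|f-f'-q\|\le\tau_0$. Then
$$\int\chi(u,y)q(u)\,d(G-G')=\int_\Omega\chi(u,w)\,q\,(f-f')\,du+\int_\Omega\big(\chi(u,w)-\chi(u,w')\big)\,q\,f'\,du .$$
The left side is $O(\|q\|\Delta)$. By (A.1), the first integral on the right is at least $c\|q\|^2-C\tau_0\|q\|$. The second is $O(\|q\|\,\|w-w'\|)$, because $\chi$ is Lipschitz. Thus $\|q\|\lesssim\Delta+\tau_0+\|w-w'\|$, which gives the second claim. ∎

## Appendix B. Proof of Lemma 4.2

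We may assume that one of the supports meets $\overline B(a,Rh)$, since otherwise the integral vanishes.

Suppose first that the other support misses $B(a,(R+2)h)$. The coordinate $\chi$ of $\Psi$ and (2.1) give $\Delta_{a,h}\gtrsim h^d$. The integral is $O(h^{\gamma+d})$, so the claim holds.

Otherwise pick $x\in M_\mu$ and $x'\in M_\nu$ in $B(a,(R+2)h)$. By the singular value decomposition, their tangent planes have orthonormal bases $(e_i)$ and $(e_i')$ with $\langle e_i,e_j'\rangle=0$ for $i\ne j$ and $\langle e_i,e_i'\rangle\ge0$. Let $T$ be spanned by the vectors $e_i+e_i'$. The projections
$$\Pi_Te_i=\Pi_Te_i'=(e_i+e_i')/2$$
are mutually orthogonal and have norm at least $1/\sqrt2$. By Lemma 3.2, $\mu$ and $\nu$ coincide on $B(a,r_0)$ with graph measures $G(w,f)$ and $G(w',f')$ over $a+T$.

Both graphs pass within $O(h)$ of $a$. The maps $u\mapsto w(hu)/h$ and $u\mapsto w'(hu)/h$ are therefore bounded in $\mathcal H^\beta(\Omega)$. Apply Lemma 3.3 to them, with densities $f(hu)$ and $f'(hu)$. We have $\Delta=h^{-d}\Delta_{a,h}$, $\tau_1\lesssim h^{\beta-1}\le h^\alpha$ and $\tau_0\lesssim h^\alpha$. Hence
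$$|f-f'|+h^{-1}|w-w'|\lesssim h^{-d}\Delta_{a,h}+h^\alpha\qquad\text{on }h\Omega.\tag{B.1}$$
In coordinates centered at $a$,
$$\int\varphi\,d(\mu-\nu)=\int_{h\Omega}\varphi(u,w)(f-f')\,du+\int_{h\Omega}\big(\varphi(u,w)-\varphi(u,w')\big)f'\,du .$$
By (B.1), the first integral is $O(h^\gamma(\Delta_{a,h}+h^{d+\alpha}))$. If $\gamma\ge1$, so is the second.

If $\gamma<1$, the second integral is at most $C\int_{h\Omega}|w-w'|^\gamma du$. For $u\in h\Omega$, the point $z=(u,w(u))$ and its nearest point in $M_\nu$ both lie in $B(a,Ch)\subset B(a,r_0)$. The nearest point thus has the form $(u',w'(u'))$, and
$$|w(u)-w'(u)|\le|w(u)-w'(u')|+C|u-u'|\lesssim{\rm dist}(z,M_\nu).$$
Since $f\ge c$, this gives the last term in the lemma. ∎

## Appendix C. Proofs for the support test (Section 5.1)

### C.1. Proof of Lemma 5.1

As Step 1 does not reject, there is a point $x\in M_\lambda\cap B(o,\ell)$. Let $(T_x,w_x)$ be the representation of $\lambda$ at $x$. The map $g(u)=F(x+u+w_x(u))$ is bounded in $\mathcal H^\beta$ on the unit ball of $T_x$. Let $Q$ be its Taylor polynomial at $0$, and put $\|Q\|=\sup_{|u|\le\ell}|Q(u)|$.

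For $|u|\le\ell$, the point $x+u+w_x(u)$ lies in $M_\lambda\cap B(o,3\ell)$. On $\mathcal E$ it is within $c_1\ell$ of a pilot point $x+u'+w_x(u')$. Then $|u-u'|\le c_1\ell$ and $|g(u')|\le K_1\ell^\beta$. Consequently
$$\|Q\|\le C\ell^\beta+c_1\ell\sup_{|u|\le2\ell}\|\nabla Q(u)\|\le C\ell^\beta+c_1C'\|Q\|,$$
where $C'$ depends only on $p,d,\beta$. Fix $c_1\le1/2$ with $c_1C'\le1/2$. Then $\|Q\|\lesssim\ell^\beta$. This implies, for any fixed $A$,
$$|F|\le C_A\ell^\beta\ \text{ on }M_\lambda\cap B(o,A\ell),\qquad\|\nabla g(0)\|\lesssim\ell^{\beta-1}.\tag{C.1}$$

The differential $\nabla g(0)$ is the restriction to $T_x$ of $\nabla F(x)=\Pi_{T^\perp}+O(\ell)$. So for large $n$ we have $|\Pi_Te|\ge|e|/2$ on $T_x$. By Lemma 3.2, $\lambda$ is a graph measure over $o+T$ on $B(o,r_0)$, with graph function $w\in\mathcal H^\beta_C$ and density between $c$ and $C$.

The graph of $w$ is Lipschitz and passes through $x$, so its part above $\{|u|<4\ell\}$ lies in $B(o,C\ell)$. By (C.1), $|w-P|\lesssim\ell^\beta$ there. In particular $|w|=o(\ell)$, and this part of the graph lies in $B(o,10\ell)$.

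Its image under $\Phi_o$ is the graph of
$$W(s)=\ell^{-\beta}(w-P)(\ell s),\qquad|s|<4 .$$
The map $W$ is bounded. Its top-order Hölder seminorm is at most that of $w$, because the derivatives of $P$ of order $\lceil\beta\rceil-1$ are constant. By Taylor's formula and equivalence of norms on polynomials, these two bounds control all intermediate derivatives, so $W\in\mathcal H^\beta_C$. The factor $\ell^{-d}$ cancels the Jacobian of $u=\ell s$, so the bounds on the density are unchanged. ∎

### C.2. Proof of Proposition 5.2

*Level.* If $\mu=\nu$, Step 1 does not reject on $\mathcal E$. Given the pilot points, the blocks (5.1) are fixed. By Lemma 3.1, the $O(\log n)$ tests of Step 2 reject with total probability $O(1/\log n)$.

*Power.* Condition on pilot points for which $\mathcal E$ holds and Step 1 does not reject. The blocks (5.1) have bounded overlap, because $\mathcal O$ is $\ell$-separated. Each ball $B(b,(R+2)r)$ lies in the cylinder of Lemma 5.1, so each block is nonzero on a set of $(\mu+\nu)$-mass $O((r\ell)^d)$.

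Let $\Delta_{o,b,r}$ be the norm of the integral of a block against $\mu-\nu$. By Lemma 3.1, Step 2 rejects with conditional probability at least $1-\eta/2$, unless
$$\sum_{o,b}\Delta_{o,b,r}^2\lesssim\frac{(r\ell)^{d/2}\log n}n\qquad\text{at every scale }r\text{ of Step 2}.\tag{C.2}$$
It remains to show that (C.2) contradicts (5.2).

Let $x\in M_\mu$. On $\mathcal E$ there is $o\in\mathcal O$ with $|x-o|\le2\ell$. Let $W$ and $W'$ be the graph functions that Lemma 5.1 assigns to $\mu$ and $\nu$. Then $\Phi_o(x)=s+W(s)$ with $|s|\le2$. The chart multiplies distances along $T^\perp$ by $\ell^{-\beta}$, so
$${\rm dist}(x,M_\nu)\le\ell^\beta\,|W(s)-W'(s)|\lesssim\ell^\beta.\tag{C.3}$$

Choose $b\in r\mathbb Z^p$ with $|\Phi_o(x)-b|\le Rr$. Then $|\Pi_Tb|\le3$, and the block $(o,b)$ is nonzero at $x$. If the graph of $W'$ misses $B(b,(R+2)r)$, then $\Delta_{o,b,r}\gtrsim(r\ell)^d$. Otherwise, center both graphs at $b$, dilate them by $1/r$, and apply the first bound of Lemma 3.3 with $\tau_1\lesssim r^{\beta-1}$. In both cases, for a constant $C_*$,
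$$r\wedge|W(s)-W'(s)|\le C_*\big(r\,(r\ell)^{-d}\Delta_{o,b,r}+r^\beta\big).\tag{C.4}$$

Let $n^{-1/\kappa}\le t\le t_0$, where $t_0$ is a small constant, and let $r$ be dyadic with
$$t\le r\le\big(t/(2C_*)\big)^{1/\beta}.$$
Since $\beta>1$ and $\kappa\ge1$, such $r$ exist and are scales of Step 2. If ${\rm dist}(x,M_\nu)>t\ell^\beta$, then (C.3) and (C.4) show that $x$ belongs to a block with $\Delta_{o,b,r}\gtrsim(t/r)(r\ell)^d$. We bound the number of these blocks by (C.2) and multiply by their mass:
$$\mu\big\{{\rm dist}(\cdot,M_\nu)>t\ell^\beta\big\}\lesssim\Big(\frac rt\Big)^2\frac{\log n}{n\,(r\ell)^{d/2}}=\frac{r^{2-d/2}}{t^2\sqrt n}.$$
Take $r\asymp t$ if $d\le4$, and $r\asymp t^{1/\beta}$ if $d>4$. In both cases the right side is of order $(nt^\kappa)^{-1/2}$.

This tail bound is trivial for $t<n^{-1/\kappa}$, and it extends by monotonicity to $t_0\le t\le C$. For larger $t$ the set is empty, by (C.3). Therefore
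$$I_\gamma\lesssim\ell^{\beta\gamma}\int_0^Ct^{\gamma-1}\big(1\wedge(nt^\kappa)^{-1/2}\big)\,dt\lesssim\ell^{\beta\gamma}(\log n)\big(n^{-\gamma/\kappa}+n^{-1/2}\big).$$
This contradicts (5.2) once the power of the logarithm there exceeds $1+2\beta/d$. ∎

## Appendix D. Proofs of the lower bounds (Section 5.2)

Fix a convex body in $\mathbb R^{d+1}\subset\mathbb R^p$ whose boundary is $C^\infty$ and contains $[-1,2]^d\times\{0\}$. Let $\mu_0$ be the uniform probability measure on this boundary. It has a constant density $f_0\le1$ on the cube $\mathcal I=[0,1]^d$ of the flat face.

Let $g$ and $e$ be real functions supported in $\mathcal I$, with $\int e=0$ and $|e|\le1/2$. Define $\mu[g,e]$ by multiplying the density on $\mathcal I$ by $1+e$ and then moving $(u,0)$ to $(u,g(u))$. By the change of variables of Appendix A.2, there is $c_0>0$ such that, for $K$ large, $\mu[g,e]\in\mathcal P$ whenever $\|g\|_{\mathcal H^\beta}\vee\|e\|_{\mathcal H^\alpha}\le c_0$.

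Fix also a smooth nonzero function $b$, compactly supported in $(0,1)^d$, with $\int b=0$. Given cubes of side $h$ with disjoint interiors, let $b_j$ be the copy of $b$ on the $j$th cube, with the same sup norm.

### D.1. Proof of Proposition 5.3

The first inequality holds because one can sample from a known $\nu$. For the second, take $\nu=\mu_0$ and divide $\mathcal I$ into cubes of side $h$, where $1/h$ is an integer. Let
$$\mu_\xi=\mu\Big[0,\ \tau\sum_j\xi_jb_j\Big],\qquad\tau=c\,n^{-1/2}h^{-d/4},$$
with independent random signs $\xi_j$. For $h=1$, and for $h\asymp n^{-2/(4\alpha+d)}$, we have $\tau\lesssim c\,h^\alpha$. So $\mu_\xi\in\mathcal P$ if $c$ is small.

The function $h^\gamma\sum_j\xi_jb_j$ of the first $d$ coordinates is bounded in $\mathcal H^\gamma$. Hence $d_\gamma(\mu_\xi,\mu_0)\gtrsim\tau h^\gamma$, which gives the two terms of $\bar\varepsilon_n(\gamma)$ for the two choices of $h$.

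With $\xi'$ an independent copy of $\xi$, the second moment of the likelihood ratio of $\mathbb E\,\mu_\xi^{\otimes n}$ with respect to $\mu_0^{\otimes n}$ is
$$\mathbb E\Big(1+f_0\|b\|_2^2\,\tau^2h^d\sum_j\xi_j\xi_j'\Big)^n\le\exp(Cn^2\tau^4h^d)=\exp(Cc^4).$$
For small $c$, the total variation distance between the two laws is thus less than $1-2\eta$. ∎

### D.2. Proof of Proposition 5.4

Put $L=\log n$, $k=\lceil\beta\rceil$ and $\ell_0=n^{-1/d}$. Define $r$ and $h$ by
$$r^{\beta\kappa}=\frac1{nL^{k+2}},\qquad h=r\ell_0,$$
so that $h^\beta=L^{-(k+2)/\kappa}\delta_n$.

**The priors.** Let $\psi$ be smooth on $\mathbb R^d$, equal to $1$ on $\overline B(0,\sqrt d)$ and supported in $B(0,2\sqrt d)$. For dyadic $\rho\in[n^{-4},1]$, $a\in\rho\mathbb Z^d\cap\mathcal I$ and $|m|\le k$, let
$$\psi_{\rho,a,m}(u)=\rho^\beta\,\psi\Big(\frac{u-a}\rho\Big)\Big(\frac{u-a}\rho\Big)^m .$$
Place $\lfloor1/(2h)\rfloor^d$ cubes of side $h$ in $[1/4,3/4]^d$. With independent standard Gaussian coefficients, set
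$$w=\sum_{\rho,a,m}\zeta_{\rho,a,m}\,\psi_{\rho,a,m},\qquad v=h^\beta\sum_j\xi_jb_j,\qquad g_\pm=L^{-2}\phi\cdot(w\pm v).$$
Here $\phi$ is a smooth cutoff supported in $\mathcal I$ and equal to $1$ on $[1/4,3/4]^d$. The two priors are
$$H_0:\ \mu=\nu=\mu[g_+,0],\qquad\qquad H_1:\ \mu=\mu[g_+,0],\quad\nu=\mu[g_-,0].$$

There are $O(L)$ scales, with bounded overlap at each scale, and polynomially many coefficients. With probability tending to one all coefficients are $O(\sqrt L)$. Then $\|g_\pm\|_{\mathcal H^\beta}\lesssim L^{-1/2}$, and the measures belong to $\mathcal P$.

On this event $M_\nu$ is a Lipschitz graph near $\mathcal I$. Under $H_1$, the point $(u,g_+(u))$ is therefore at distance at least $cL^{-2}|v(u)|$ from $M_\nu$. By the law of large numbers, with probability tending to one,
$$I_\gamma(\mu,\nu)\gtrsim L^{-2\gamma}\int|v|^\gamma\gtrsim L^{-2\gamma}h^{\beta\gamma}\ge L^{-C}\delta_n^\gamma .$$
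It now suffices to show that the total variation distance between the laws of the data under the two priors tends to zero.

**Reduction to Gaussian vectors.** Generate the data by displacing $2n$ independent points of law $\mu_0$, and condition on these points. Let $(u_i)$ be those that fall in $\mathcal I$. The data are then a fixed function of the vector
$$\big(w(u_i)+s_i\,v(u_i)\big)_i .$$
Under $H_0$ all $s_i$ equal $1$. Under $H_1$ we have $s_i=1$ in the first sample and $s_i=-1$ in the second.

This vector is centered Gaussian, with covariance $\Sigma_0$ or $\Sigma_1$. Both matrices dominate the covariance $\Sigma_w$ of $(w(u_i))_i$. Their difference $E=\Sigma_1-\Sigma_0$ has zero diagonal, and
$$|E_{ij}|\lesssim h^{2\beta}\,\mathbf 1_{\{|u_i-u_j|\le\sqrt d\,h\}}.\tag{D.1}$$

Let $\mathcal E'$ be the event that the $u_i$ are $n^{-3}$-separated and that each ball $B(u_i,\ell_0)$ contains at most $L$ of them. Union bounds give $\mathbb P(\mathcal E')\to1$.

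Let $t_{i,j}$ be the distance from $u_i$ to its $j$th nearest neighbour among the other $u$'s, divided by $\ell_0$ and capped at $1$. Set $t_{i,j}=1$ if there is no such neighbour. Put $\pi_i=t_{i,1}\cdots t_{i,k}$.

**A lower bound on the covariance.** We claim that on $\mathcal E'$,
$$\Sigma_w\succeq c\,\ell_0^{2\beta}\,{\rm diag}(\pi_i^2).\tag{D.2}$$
As in stability estimates for scattered data interpolation (see [14]), the bound comes from localization. We build for each $i$ a function that vanishes at all the other points.

Let $\rho$ be the largest dyadic number with $3\sqrt d\,\rho<\ell_0t_{i,k+1}$. On $\mathcal E'$ we have $\rho\ge n^{-4}$. Choose $a\in\rho\mathbb Z^d\cap\mathcal I$ with $|a-u_i|\le\sqrt d\,\rho$. Let $\mathcal N_i$ index the other points in the support of $\psi((\cdot-a)/\rho)$. These points are within $3\sqrt d\,\rho$ of $u_i$, so they are among its $k$ nearest neighbours. The function
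$$\Upsilon_i(u)=\rho^\beta\,\psi\Big(\frac{u-a}\rho\Big)\prod_{j\in\mathcal N_i}\frac{\langle u-u_j,\ u_i-u_j\rangle}{\rho\,|u_i-u_j|}$$
is a combination of the $\psi_{\rho,a,m}$, $|m|\le k$, with bounded coefficients. It vanishes at every $u_j$ with $j\ne i$.

For $j\le k$ we have $\ell_0t_{i,j}\lesssim\rho$. We also have $\rho\le\ell_0$ and $\beta\le k$. Therefore
$$\Upsilon_i(u_i)=\rho^\beta\prod_{j\in\mathcal N_i}\frac{|u_i-u_j|}\rho\gtrsim\rho^\beta\prod_{j=1}^k\frac{\ell_0t_{i,j}}\rho\ge\ell_0^\beta\,\pi_i .$$
For any vector $y$, the Cauchy–Schwarz inequality now gives
$$\ell_0^{2\beta}\pi_i^2y_i^2\lesssim\Big(\sum_jy_j\Upsilon_i(u_j)\Big)^2\lesssim\sum_{|m|\le k}\Big(\sum_jy_j\,\psi_{\rho,a,m}(u_j)\Big)^2 .$$
A given pair $(\rho,a)$ is chosen by at most $k+1$ indices $i$, since all of them lie in its window. The sum of the right side over all pairs $(\rho,a)$ equals $y^\top\Sigma_wy$. Summing over $i$ proves (D.2).

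**The divergence.** On $\mathcal E'$, the sum of the two Kullback–Leibler divergences between $\mathcal N(0,\Sigma_0)$ and $\mathcal N(0,\Sigma_1)$ equals $\frac12{\rm tr}(\Sigma_0^{-1}E\,\Sigma_1^{-1}E)$. The quantity ${\rm tr}(AEBE)$ is nondecreasing in each of the positive semidefinite matrices $A$ and $B$. By (D.1) and (D.2), the divergence is at most a constant times
$$r^{4\beta}\sum_{i\ne j}\frac{\mathbf 1_{\{|u_i-u_j|\le\sqrt d\,h\}}}{\pi_i^2\pi_j^2}\ \le\ \mathcal K:=L\,r^{4\beta}\sum_i\pi_i^{-4}\,\mathbf 1_{\{t_{i,1}\le\sqrt d\,r\}} .$$
Here we used $2\pi_i^{-2}\pi_j^{-2}\le\pi_i^{-4}+\pi_j^{-4}$, the bound on the number of neighbours in $\mathcal E'$, and $\sqrt d\,r<1$.

Let $q=(d\wedge4)-1/L$, so that $0<q<4$ and $d-q\ge1/L$. Condition on one of the $2n$ points falling at $u_i\in\mathcal I$. On the event $\{t_{i,1}\le\sqrt d\,r\}$, exactly $j$ of the numbers $t_{i,1},\dots,t_{i,k}$ are below $1$, for some $1\le j\le k$. Sum over $j$, and over the at most $(2n)^j$ ordered choices of the corresponding neighbours. The points are independent with density at most $1$ on $\mathcal I$, and $n\ell_0^d=1$. Hence
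$$\mathbb E\big[\pi_i^{-q}\,\mathbf 1_{\{t_{i,1}\le\sqrt d\,r\}}\,\big|\,u_i\big]\lesssim\sum_{j=1}^k\int_0^{\sqrt d\,r}t^{d-1-q}\,dt\,\Big(\int_0^1t^{d-1-q}\,dt\Big)^{j-1}\lesssim L^k\,r^{d-q}.$$
For nonnegative $x_i$ we have $1\wedge\sum_ix_i\le\sum_ix_i^{q/4}$. It follows that
$$\mathbb E[1\wedge\mathcal K]\lesssim nL^{k+1}\,r^{\beta q+d-q}=nL^{k+1}\,r^{\beta\kappa}\,r^{-(\beta-1)/L}\lesssim\frac1L .$$
The equality uses $\beta\kappa=d+(\beta-1)(d\wedge4)$. The last step uses the definition of $r$, and the fact that $r\ge n^{-2}$ makes $r^{-1/L}$ bounded.

By Pinsker's inequality, applied conditionally on the undisplaced points, the total variation distance between the two laws of the data is at most
$$\mathbb P(\mathcal E'^c)+C\,\mathbb E[1\wedge\mathcal K]^{1/2}\longrightarrow0 .$$
The two error probabilities of any test under the priors thus sum to at least $1-o(1)$. A test of level $\eta$ and power $1-\eta$ would make this sum at most $2\eta+o(1)$, which is impossible since $\eta<1/2$. ∎
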